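\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\PP{\mathcal P(\mathbb Z^2)}
\def\MM{\mathcal M}

\begin{document}

\title{Exponential valuations on lattice polygons\\ via Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to B\"or\"oczky, Domokos,
Freyer, Haberl, Harcos and Li, of the translatively exponential and
${\rm GL}(2,\Z)$ covariant valuations on lattice polygons whose values are
measurable functions. The functional equations of the classification are read
off from a trapezoid and a hexagon, and the valuations are written down as sums
along the boundary. Flips of triangulations, the inclusion-exclusion principle
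and Fibonacci numbers are not needed.
\end{abstract}

\section{Covariant valuations and their classification}

Let $[p_1,\ldots,p_k]$ denote the convex hull of $p_1,\ldots,p_k\in\R^2$, and
let $\PP$ be the family of these sets with all $p_i\in\Z^2$. Its members are
the lattice {\it points}, {\it segments} and {\it polygons}. If $P,Q\in\PP$
have convex union, then $P\cup Q$ and $P\cap Q$ belong to $\PP$ (see McMullen
\cite{McM09}). A map $Z$ from $\PP$ to an abelian group is a {\it valuation} if
$$
Z(P)+Z(Q)=Z(P\cup Q)+Z(P\cap Q)
$$
for all such pairs, and it is {\it simple} if it vanishes on points and
segments.

We write $\MM(\Omega)$ for the space of Lebesgue measurable real functions on
$\Omega\subset\R^2$; functions that agree almost everywhere are {\it not}
identified. A valuation $Z:\PP\to\MM(\R^2)$ is translatively exponential and
${\rm GL}(2,\Z)$ covariant, or {\it covariant} for short, if
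\begin{equation}
\label{cov}
Z(\Phi P+p)(\xi)=e^{\langle p,\xi\rangle}Z(P)(\Phi^T\xi)
\end{equation}
for all $P\in\PP$, $\Phi\in{\rm GL}(2,\Z)$, $p\in\Z^2$ and $\xi\in\R^2$. The
model is the Laplace transform
$\mathcal L_+(P)(\xi)=\int_Pe^{\langle z,\xi\rangle}dz$.

Classification theorems for valuations on lattice polytopes go back to Betke,
Kneser \cite{BeK85}. On convex bodies, Li, Ma \cite{LiM17} characterized the
Laplace transform by continuity and its behaviour under affine maps. On lattice
polygons there are many more examples. Those with values in formal power series
were determined by Freyer, Ludwig, Rubey \cite{FMR}, and those with values in
$\MM(\R^2)$ by B\"or\"oczky, Domokos, Freyer, Haberl, Harcos, Li
\cite{BDFHHL}. Our aim is a simpler proof of the latter result, which consists
of the two theorems below.

Let $o$ be the origin, $e_1,e_2$ the standard basis, $T=[o,e_1,e_2]$ and
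$S=[0,1]^2$. Put $\varphi(t)=(e^t-1)/t$ with $\varphi(0)=1$, so that
$\varphi>0$ and $\varphi(-t)=e^{-t}\varphi(t)$. With $\tau=(1+\sqrt5)/2$, the
parameters are defined on the sets
\begin{align*}
\Omega_1&=\{(0,y):y\geq0\}\cup\{(x,y):0\leq y\leq x/2\},\\
\Omega_2&=\{(\tau s,s):1\leq s<\tau\}\cup\{(x,y):0\leq x\leq y\}.
\end{align*}

\begin{theo}[\cite{BDFHHL}, Theorem 3]
\label{simple}
\mbox{ }
\begin{description}
\item{(i)} Every $\tilde\varrho\in\MM(\Omega_2)$ has a unique extension
$\varrho\in\MM([0,\infty)^2)$ with
\begin{equation}
\label{rho}
(2x+y)\varrho(x,y)=(x+y)\varrho(x,x+y)+x\varrho(x+y,x)
\end{equation}
for $x,y\geq0$. There is a unique simple covariant valuation $Z$ such that
$f_2=Z(T)$ satisfies $f_2(o)=\varrho(o)$ and, for $0\leq x\leq y$ and $y>0$,
\begin{equation}
\label{f2}
yf_2(x,y)=e^x\varphi(y-x)\varrho(y-x,x)-\varphi(x)\varrho(x,y-x).
\end{equation}
\item{(ii)} Every simple covariant valuation arises from exactly one
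$\tilde\varrho$.
\end{description}
\end{theo}

\begin{theo}[\cite{BDFHHL}, Theorem 5]
\label{general}
\mbox{ }
\begin{description}
\item{(i)} Let $f_0\in\MM(\R^2)$ be ${\rm GL}(2,\Z)$ invariant, let
$\tilde f_1\in\MM(\Omega_1)$, and let $Z_2$ be the simple valuation that
belongs to $\tilde\varrho\in\MM(\Omega_2)$. There is a unique covariant
valuation $Z$ such that $Z(\{o\})=f_0$, the function $f_1=Z([o,e_1])$ extends
$\tilde f_1$, and
\begin{equation}
\label{ZT}
Z(T)(x,y)=Z_2(T)(x,y)+\frac{f_1(x,y)+f_1(y,-x)+e^xf_1(y-x,-x)}2.
\end{equation}
\item{(ii)} Every covariant valuation $Z$ arises from exactly one triple
$(f_0,\tilde f_1,\tilde\varrho)$. Moreover,
$Z(\{p\})(\xi)=e^{\langle p,\xi\rangle}f_0(\xi)$ for $p\in\Z^2$, and $f_0$ is
constant almost everywhere.
\end{description}
\end{theo}
\noindent{\bf Remark.} The versions for functions with values in $\mathbb C$,
or in any finite dimensional real vector space, follow by taking coordinates.\\

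The proof in \cite{BDFHHL} is built on the triangle. McMullen's
inclusion-exclusion principle \cite{McM09} and Lawson's theorem \cite{Law72}
on flips of triangulations reduce Theorem~\ref{simple} to three functional
equations for $Z(T)$. These are transferred to a cone by a case analysis,
turned into \eqref{rho} by a substitution, and solved on a sequence of cones
with Fibonacci slopes. B\"or\"oczky, Domokos, Freyer, Haberl, Li \cite{BDFHL}
start from the same reduction for power series.

We work with the square instead. The quotient $g=Z(S)/\mathcal L_+(S)$ has the
symmetries of $S$, and $\varrho(x,y)=g(x,x+y)$ away from the origin. Then
\eqref{f2} and \eqref{rho} compare two dissections of a trapezoid and of a
hexagon, respectively. To get back from $g$ to $Z$, we imitate Green's formula
$$
\mathcal L_+(P)(\xi)=\oint_{\partial P}e^{\langle z,\xi\rangle}\,d\theta(z),
$$
which holds for linear $\theta$ with $\xi_1\theta(e_2)-\xi_2\theta(e_1)=1$,
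but we let $\theta$ be an odd function on primitive vectors. A sum along the
boundary is always a valuation, so there are no triangulations to compare.

Several ingredients have earlier sources. The decomposition $Z=Z_1+Z_2$, the
function $\varrho$ and the recursion in Lemma~\ref{golden} come from
\cite{BDFHHL}, and for power series a dihedral symmetry of $\varrho$ was
derived algebraically in \cite{BDFHL}. Sums over oriented edges occur in
Hadwiger, Glur \cite{HaG51}. Khovanskii, Kiritchenko, Timorin \cite{KKT} use
such sums, together with the values on parallelograms, to describe translation
invariant and polynomial simple valuations on arbitrary polygons.
Lemma~\ref{theta} is a variant of Fukuhara's reconstruction \cite{Fuk98} of a
Dedekind symbol from its reciprocity function; see also Manin, Marcolli
\cite{MaM}.

We prove everything that the parametrizations require. The additional
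assertion that $f_0$ is almost everywhere constant is taken, as in
\cite{BDFHHL}, from the classical ergodicity of ${\rm SL}(2,\Z)$ on $\R^2$.

Section~\ref{secTwo} contains two lemmas on arbitrary valuations, and
Section~\ref{secLow} reduces Theorem~\ref{general} to Theorem~\ref{simple}. We
pass from $Z$ to $g$ in Section~\ref{secSquare}, return from $g$ to $Z$ in
Section~\ref{secGreen}, and prove Theorem~\ref{simple} in
Section~\ref{secProof}.

\section{Unimodular triangles and boundary sums}
\label{secTwo}

A {\it basis} is an ordered basis $(u,v)$ of $\Z^2$. It is {\it positive} if
$\det(u,v)=1$, and a vector is {\it primitive} if it belongs to a basis. For a
basis, we put $T(u,v)=[o,u,v]$ and $S(u,v)=[o,u,u+v,v]$. The lattice triangles
of area $\frac12$ are called {\it unimodular}; they are the triangles
$p+T(u,v)$ with $p\in\Z^2$.

Whenever a point $\xi\in\R^2$ is given, we abbreviate
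$$
\bar z=\langle z,\xi\rangle .
$$
The matrix $\Phi$ with columns $u,v$ maps $[o,e_1]$, $T$, $S$ to $[o,u]$,
$T(u,v)$, $S(u,v)$, and the right side of \eqref{cov} is then
$e^{\bar p}Z(P)(\bar u,\bar v)$.

The first lemma also follows from \cite{McM09}. We give a direct proof in the
spirit of \cite{BeK85}.

\begin{lemma}
\label{generate}
Every value of a simple valuation $Z$ is an integer combination of its values
on unimodular triangles.
\end{lemma}
\begin{proof}
Cutting along diagonals, we only need to treat triangles, and we use induction
on twice the area, $n$. Let $n\geq2$. If a side has a lattice point in its
relative interior, cut from there to the opposite vertex. Otherwise, choose
affine lattice coordinates in which the triangle is $[o,e_1,r]$ with $r=(k,n)$
and $0\leq k<n$. As $r$ and $r-e_1$ are primitive, $k\geq2$. For $s=(0,-1)$,
the segments $[s,r]$ and $[o,e_1]$ cross at $(\frac k{n+1},0)$, so they are the
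diagonals of a convex quadrilateral. Hence
$$
Z([o,e_1,r])=Z([s,r,o])+Z([s,r,e_1])-Z([o,e_1,s]).
$$
The doubled areas on the right are $k$, $n+1-k$ and $1$, all less than $n$.
\end{proof}

A {\it step} is an ordered pair $(p,q)$ of lattice points with $q-p$ primitive.
For $P\in\PP$, let $E(P)$ be the set of steps $(p,q)$ such that $p,q\in P$ and
$P$ lies in the closed half-plane to the left of the directed line $pq$. For a
polygon, these steps run once counterclockwise around the boundary. For a
segment they run there and back, and for a point there are none.

\begin{lemma}
\label{boundary}
If $\omega$ is any function from the set of steps to an abelian group, then
$P\mapsto\sum_{(p,q)\in E(P)}\omega(p,q)$ is a valuation.
\end{lemma}
\begin{proof}
Fix a step, with midpoint $m$ and closed left half-plane $H$. Let $\chi(P)=1$
if the step is in $E(P)$, and $\chi(P)=0$ otherwise. It suffices to show that
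$\chi$ is a valuation. Since faces of $P$ have lattice vertices, $\chi(P)=1$
if and only if $m\in P\subset H$. By convexity, this depends only on the part
of $P$ near $m$.

Let $P\cup Q$ be convex. Up to exchanging $P$ and $Q$, there are three
possibilities. If $m\notin Q$, then $\chi(Q)=\chi(P\cap Q)=0$, and
$\chi(P)=\chi(P\cup Q)$ as these two sets agree near $m$. If $m\in P\cap Q$ and
$Q\subset H$, then $\chi(Q)=\chi(P\cap Q)=1$ and $\chi(P)=\chi(P\cup Q)$.
If neither set lies in $H$, then a segment from $P\setminus H$ to
$Q\setminus H$ stays in $(P\cup Q)\setminus H$ and, being connected, meets
$P\cap Q$. In this case all four values are zero.
\end{proof}

\section{Points and segments, and the proof of Theorem~\ref{general}}
\label{secLow}

\begin{prop}
\label{low}
For $f_0$ and $\tilde f_1$ as in Theorem~\ref{general}, there is a covariant
valuation $Z_1$ such that $Z_1(\{o\})=f_0$, the function $f_1=Z_1([o,e_1])$
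extends $\tilde f_1$, and $Z_1(T)$ is the fraction in \eqref{ZT}. If a
covariant valuation $Z$ has the first two properties, then $Z-Z_1$ is simple.
\end{prop}
\begin{proof}
Put $\alpha(p)(\xi)=e^{\bar p}f_0(\xi)$ for $p\in\Z^2$. For a step $(p,q)$,
complete $u=q-p$ to a basis $(u,v)$, and put
$$
\beta(p,q)(\xi)=e^{\min\{\bar p,\bar q\}}\,
\tilde f_1\bigl(|\bar u|,\,{\rm dist}(\bar v,\bar u\Z)\bigr).
$$
The argument of $\tilde f_1$ lies in $\Omega_1$. It does not depend on $v$,
because the other choices are $\pm v+ku$ with $k\in\Z$. On each of countably
many Borel sets covering $\R^2$, it is given by an invertible linear map
$\xi\mapsto(\pm\bar u,\pm\bar v+k\bar u)$, so $\beta(p,q)$ is measurable. The
formulas show that $\beta(p,q)=\beta(q,p)$, and that $\alpha$ and $\beta$
transform according to \eqref{cov}. By Lemma~\ref{boundary},
$$
Z_1(P)=\sum_{p\in P\cap\Z^2}\alpha(p)
+\frac12\sum_{(p,q)\in E(P)}\bigl(\beta(p,q)-\alpha(p)-\alpha(q)\bigr)
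$$
is a valuation. It is covariant, since a change of orientation merely reverses
the steps. We have $Z_1(\{p\})=\alpha(p)$, and $Z_1([p,q])=\beta(p,q)$ for
every step; in particular, $f_1$ extends $\tilde f_1$. In $Z_1(T)$ the terms
$\alpha$ cancel, leaving half the sum of the values on the three sides.
Evaluating these by \eqref{cov} with the bases $(e_1,e_2)$, $(e_2,-e_1)$ and
$(e_2-e_1,-e_1)$ gives the fraction in \eqref{ZT}.

Now let $Z$ be as in the statement, so that $Z(\{p\})=\alpha(p)$. Given $\xi$
and a step $(p,q)$, reverse the step if necessary to have $\bar u\geq0$, and
choose $v$ with $\bar v={\rm dist}(\bar v,\bar u\Z)$. Then \eqref{cov} gives
$Z([p,q])(\xi)=e^{\bar p}\tilde f_1(\bar u,\bar v)=\beta(p,q)(\xi)$. Thus
$Z-Z_1$ vanishes on points and on primitive segments, and by subdivision on all
segments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}, assuming Theorem~\ref{simple}]
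For any covariant $Z$, \eqref{cov} gives the invariance of $f_0=Z(\{o\})$ and
the formula for $Z(\{p\})$. By Proposition~\ref{low}, the covariant valuations
with given $f_0$ and $\tilde f_1$ are exactly the sums $Z_1+Z'$ with $Z'$
simple and covariant. Condition \eqref{ZT} says that $Z'(T)=Z_2(T)$, which
means $Z'=Z_2$ by \eqref{cov} and Lemma~\ref{generate}. The parametrization now
follows from Theorem~\ref{simple}.

Finally, every ${\rm SL}(2,\Z)$ invariant measurable subset of $\R^2$ is null
or has null complement (Zimmer \cite{Zim84}, Example~2.2.9). Applied to the
sets $\{f_0>t\}$, this shows that $f_0$ is constant almost everywhere.
\end{proof}

\section{A trapezoid and a hexagon}
\label{secSquare}

\begin{lemma}
\label{trapezoid}
Fix $\xi\in\R^2$ and $g:\R^2\to\R$. Let $V$ be a simple real valuation with
\begin{equation}
\label{Vg}
V(P+p)=e^{\bar p}V(P)\quad\mbox{and}\quad
V(S(u,v))=\varphi(\bar u)\varphi(\bar v)g(\bar u,\bar v)
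\end{equation}
for all $P\in\PP$, $p\in\Z^2$ and all bases $(u,v)$. Then every basis
satisfies, with $x=\bar u$ and $y=\bar v$,
\begin{equation}
\label{trap}
y\,V(T(u,v))=e^x\varphi(y-x)g(y-x,y)-\varphi(x)g(x,y).
\end{equation}
\end{lemma}
\begin{proof}
The trapezoid $[o,u,u+v,2v]$ is cut by $[v,u+v]$ into $S(u,v)$ and $v+T(u,v)$,
and by $[u,v]$ into $T(u,v)$ and $u+S(v-u,v)$. Therefore
$$
(e^y-1)V(T(u,v))=e^xV(S(v-u,v))-V(S(u,v)),
$$
and we divide by $\varphi(y)$.
\end{proof}

We call $g:\R^2\to\R$ {\it admissible} if
\begin{gather}
\label{sym}
g(x,y)=g(y,x)=g(-x,y)\quad\mbox{for all }x,y,\\
\label{three}
a\,g(b,c)+b\,g(c,a)+c\,g(a,b)=0\quad\mbox{whenever }a+b+c=0.
\end{gather}
These conditions put no restriction on $g(o)$.

\begin{lemma}
\label{hexagon}
For a simple covariant valuation $Z$, let
$$
g_Z(x,y)=\frac{Z(S)(x,y)}{\varphi(x)\varphi(y)}.
$$
Then $V=Z(\cdot)(\xi)$ and $g=g_Z$ satisfy \eqref{Vg} for each $\xi$, and $g_Z$
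is admissible.
\end{lemma}
\begin{proof}
Both parts of \eqref{Vg} are cases of \eqref{cov}. They give \eqref{sym},
because $S(e_2,e_1)=S$, $S(-e_1,e_2)=S-e_1$ and
$\varphi(-x)=e^{-x}\varphi(x)$.

For \eqref{three}, take $\xi=(a,b)$, $u=e_1$, $v=e_2$ and $w=-u-v$, so that
$\bar w=c$. The six triangles $T(p,-q)$, where $p,q\in\{u,v,w\}$ are distinct,
form a hexagon. They pair up into three parallelograms in two ways, namely, by
the cyclic permutations of
$$
S(u,v)=T(u,-w)\cup T(v,-w)\quad\mbox{and of}\quad
w+S(u,v)=T(w,-u)\cup T(w,-v).
$$
Hence the cyclic sum of
$$
V(w+S(u,v))-V(S(u,v))=\varphi(a)\varphi(b)\varphi(c)\cdot c\,g_Z(a,b)
$$
is zero, which is \eqref{three}.
\end{proof}

\section{Green's formula for simple valuations}
\label{secGreen}

\begin{lemma}
\label{theta}
Let $g$ be admissible and $\xi\neq o$. There is an odd real function $\theta$
on the primitive vectors such that every positive basis $(u,v)$ satisfies
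$$
\bar u\,\theta(v)-\bar v\,\theta(u)=g(\bar u,\bar v).
$$
\end{lemma}
\begin{proof}
Let $D(u,v)$ be the left side minus the right side. For any odd $\theta$, we
have $D(v,-u)=D(u,v)$ by \eqref{sym}. Moreover, for $w=u+v$,
\begin{equation}
\label{defect}
\bar v\,D(u,w)+\bar u\,D(w,v)=\bar w\,D(u,v):
\end{equation}
the terms with $\theta$ cancel, and what remains is \eqref{three} for
$(\bar u,\bar v,-\bar w)$.

We define $\theta$ on one pair $\pm w$ at a time, in order of non-decreasing
length, keeping $D=0$ on all positive bases on which it is defined. To start,
choose $\theta(e_1)$ and $\theta(e_2)$ with $D(e_1,e_2)=0$, as we may since
$\xi\neq o$.

Let $\pm w$ be the next pair, with $N=|w|^2\geq2$. Applying
$(u,v)\mapsto(v,-u)$ repeatedly, we bring each new condition to the form
$D(z,w)=0$ with $\det(z,w)=1$ and $|z|\leq|w|$. The lattice vectors $z$ with
$\det(z,w)=1$ form a coset of $\Z w$, and they satisfy
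$$
N|z|^2=\langle z,w\rangle^2+1 .
$$
So $\langle z,w\rangle$ runs through a non-zero residue class modulo $N$. The
two vectors $z$ with $|\langle z,w\rangle|<N$ are shorter than $w$, and all
others are longer. Write these two as $u$ and $u-w=-v$. Then $(u,v)$ is a
positive basis on which $D$ already vanishes, and the new conditions are
$$
D(u,w)=0\quad\mbox{and}\quad D(-v,w)=D(w,v)=0.
$$
If $\bar u\neq0$, solve the first for $\theta(w)$, and the second follows from
\eqref{defect}. Otherwise $\bar v\neq0$, and we exchange the roles of the two
conditions.
\end{proof}

\begin{prop}
\label{green}
For every measurable admissible $g$, there is a simple covariant valuation $Z$
with $g_Z=g$ on $\R^2\setminus\{o\}$ and $Z(T)(o)=g(o)$.
\end{prop}
\begin{proof}
Put $Z(P)(o)=2g(o)\,{\rm area}(P)$. For each $\xi\neq o$, take $\theta$ from
Lemma~\ref{theta} and put
$$
Z(P)(\xi)=\sum_{(p,q)\in E(P)}e^{\bar p}\,\varphi(\bar q-\bar p)\,\theta(q-p).
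$$
By Lemma~\ref{boundary}, $Z$ is a valuation with values in the group of all
real functions on $\R^2$. It is simple, because reversing a step changes the
sign of its term.

Let $\xi\neq o$. For a positive basis with $x=\bar u$ and $y=\bar v$, the four
steps around $S(u,v)$ give
\begin{align*}
Z(S(u,v))(\xi)&=(e^x-1)\varphi(y)\theta(v)-(e^y-1)\varphi(x)\theta(u)\\
&=\varphi(x)\varphi(y)g(x,y).
\end{align*}
By symmetry, the result holds for all bases, so $V=Z(\cdot)(\xi)$ satisfies
\eqref{Vg}. In particular, $g_Z(\xi)=g(\xi)$.

It remains to check measurability and covariance. For $y\neq0$, let $f(x,y)$ be
the right side of \eqref{trap} divided by $y$. Put $f(x,0)=f(0,x)$ for
$x\neq0$, and $f(o)=g(o)$. Then $f$ is measurable, and Lemma~\ref{trapezoid}
together with $T(u,v)=T(v,u)$ yields
$$
Z(p+T(u,v))(\xi)=e^{\bar p}f(\bar u,\bar v)
$$
for all $\xi$, all $p\in\Z^2$ and all bases. So if $P$ is a unimodular
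triangle, then $Z(P)$ is measurable and \eqref{cov} holds. Both properties
extend to every $P$ by Lemma~\ref{generate}, applied to $Z$ and to the
difference of the two sides of \eqref{cov}.
\end{proof}

\section{The golden ratio, and the proof of Theorem~\ref{simple}}
\label{secProof}

\begin{lemma}
\label{golden}
Every $\tilde\varrho\in\MM(\Omega_2)$ extends uniquely to a solution $\varrho$
of \eqref{rho} on $[0,\infty)^2$, and this solution is measurable.
\end{lemma}
\begin{proof}
Equation \eqref{rho} is void for $x=0$, and for $y=0<x$ it defines
$\varrho(x,0)=\tilde\varrho(x,x)$. Let $U=(0,\infty)^2$ and $A(x,y)=(x+y,x)$.
At $z=(x,y)\in U$, the equation reads
\begin{equation}
\label{chain}
(2x+y)\varrho(z)-x\varrho(Az)=(x+y)\tilde\varrho(x,x+y),
\end{equation}
so each of $\varrho(z)$ and $\varrho(Az)$ determines the other. The map $A$ is
injective, increases $x+y$ on $U$, and has $AU=\{0<y<x\}$. Thus $U$ splits into
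chains $\ldots,z,Az,A^2z,\ldots$ without repetitions, and existence and
uniqueness follow once we show that each chain meets $\Omega_2$ exactly once.

On the ray $x=\tau y$, the map $A$ is multiplication by $\tau$, so the claim is
clear there. Off the ray, each backward move multiplies $|x-\tau y|>0$ by
$\tau$ and decreases $x+y$. As $|x-\tau y|\leq\tau(x+y)$ on $U$, the chain has
a first point. This is its only point in $U\setminus AU=\{0<x\leq y\}$, and
hence its only point in $\Omega_2$.

Finally, the Borel sets $U\cap A^n(U\cap\Omega_2)$, $n\in\Z$, cover $U$, and
$\varrho$ is measurable on each of them by \eqref{chain} and induction on
$|n|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
The formula
$$
\varrho(x,y)=g(x,x+y)\qquad(x,y\geq0)
$$
identifies the measurable $g$ satisfying \eqref{sym} with the measurable
$\varrho$ on $[0,\infty)^2$. For such $g$, condition \eqref{three} is unchanged
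if we permute $a,b,c$ or change all their signs. So it need only be imposed for
$0\leq a\leq b$, where it is \eqref{rho} with $a=x$ and $b=x+y$. Thus $g$ is
admissible if and only if $\varrho$ satisfies \eqref{rho}. Also, the right
sides of \eqref{trap} and \eqref{f2} agree for $0\leq x\leq y$, and for $y>0$
they do not involve $g(o)$.

(i) Extend $\tilde\varrho$ by Lemma~\ref{golden}, and apply
Proposition~\ref{green} to the corresponding $g$. The resulting $Z$ has
$Z(T)(o)=\varrho(o)$, and it satisfies \eqref{f2} by Lemma~\ref{trapezoid}.
For uniqueness, note that these conditions prescribe $Z(T)$ on
$\{0\leq x\leq y\}$. Given $\xi$, we can order the vertices of any unimodular
triangle so as to write it as $p+T(u,v)$ with $0\leq\bar u\leq\bar v$. Hence
$Z$ is determined by \eqref{cov} and Lemma~\ref{generate}.

(ii) Given $Z$, let $g=g_Z$ away from the origin, and let $g(o)=Z(T)(o)$. The
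corresponding $\varrho$ satisfies \eqref{rho} by Lemma~\ref{hexagon} and
\eqref{f2} by Lemma~\ref{trapezoid}, so $Z$ arises from $\varrho|_{\Omega_2}$.
No other parameter gives $Z$, because the valuation constructed in
Proposition~\ref{green} determines $g$.
\end{proof}

\end{document}
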